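\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}[mydef]{Remark}
\newtheorem{conj}[mydef]{Conjecture}
\theoremstyle{plain}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}
\title{A short proof of the exponential type conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that the quantum $t$-connection of a closed monotone symplectic manifold has unramified exponential type and quasi-unipotent regularized monodromies. Quantum Steenrod operations show that a fixed polynomial in the connection is nilpotent modulo almost every prime. We deduce the theorem from this by an elementary lattice argument. It replaces both Katz's local monodromy theorem and the comparison of quantum Steenrod operations with the formal splitting of the connection.
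\end{abstract}

\section{Introduction}
Throughout, $(X,\omega)$ is a closed symplectic manifold of dimension $2n$ satisfying the monotonicity condition $[\omega]=c_1(X)$. We write $\star$ for the small quantum product with the Novikov variable set to $1$, and $\mu$ for the operator acting on $H^k(X)$ as $\frac{k-n}{2}$. The words ``almost all'' mean ``all but finitely many''.

\begin{mydef}
The \emph{quantum $t$-connection} of $X$ is
\begin{equation}
\nabla^{QH}=\partial_t+\frac{\mu}{t}-\frac{c_1\star}{t^2}\qquad\text{on }H^*(X;\CC)((t)).
\end{equation}
\end{mydef}

A formal connection with a double pole always breaks up into exponential twists of regular singular connections \cite{Lev}. In general one must first adjoin a root of $t$, and the monodromies of the regular pieces are arbitrary. Katzarkov--Kontsevich--Pantev \cite[Conjecture 3.4]{KKP} and Galkin--Golyshev--Iritani \cite[Section 2.5]{GGI} predicted that $\nabla^{QH}$ behaves better. For $\lambda\in\CC$, put $\mathcal{E}^{\lambda}=(\CC((t)),\partial_t+\lambda/t^2)$.

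\begin{conj}[The exponential type conjecture]\label{conj}
Over $\CC((t))$ there is a finite decomposition
\begin{equation}\label{eq:type}
\nabla^{QH}\cong\bigoplus_{\lambda}\mathcal{E}^{\lambda}\otimes\nabla^{\lambda},
\end{equation}
in which each $\nabla^{\lambda}$ is regular singular and the eigenvalues of its monodromy are roots of unity.
\end{conj}

Our purpose is to give a simpler proof of the following result.

\begin{thm}[Chen \cite{Ch}]\label{main}
Every closed monotone symplectic manifold satisfies Conjecture \ref{conj}.
\end{thm}

\begin{rmk}
\begin{enumerate}[label=\roman*)]
\item Pomerleano and Seidel \cite{PS1}, \cite{PS2} first treated manifolds that contain a smooth anticanonical divisor with Weinstein complement. Chen proved the general case using quantum Steenrod operations. We follow his strategy of reducing mod $p$, and our geometric input is the same as his.

\item Chen begins by splitting the connection over a finitely generated ring. He characterizes the projections onto the summands and identifies them mod $p$ with the quantum Steenrod operations of idempotents. He then applies to each summand a formal version of Katz's local monodromy theorem \cite[Theorem 13.0]{Ka}, whose proof uses the cyclic vector theorem and a ramified base change. We instead reduce the whole connection mod $p$. The splitting appears only at the end, in characteristic $0$, as a generalized eigenspace decomposition. Katz's theorem, cyclic vectors and the classification of formal connections are not used. We quote two results: the basic properties of quantum Steenrod operations (Theorem \ref{SW}) and a special case of Chebotarev's theorem (Theorem \ref{Kr}). Both are also used in \cite{Ch}.

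\item The closest later work is \cite{PS3}. There Pomerleano and Seidel prove that the $p$-curvature is equal to a quantum Steenrod operation, and use Katz's method to bound the Jordan blocks of the monodromies. Their Corollary 1.8 is a sharper form of our Proposition \ref{CH}. We do not need these refinements, and we obtain no such bounds.
\end{enumerate}
\end{rmk}

The proof has two ingredients. Put
\begin{equation}\label{eq:D}
D=t^2\nabla^{QH}=t^2\partial_t+t\mu-c_1\star,
\end{equation}
and let $f$ be the monic polynomial whose roots are the eigenvalues of $-c_1\star$, each taken once.

\textbf{Lattices}. The obstacle to \eqref{eq:type} is that the leading term $-c_1\star$ of $D$ need not be diagonalizable. That term depends on a choice of lattice, and it is diagonalizable for any lattice stable under both $D$ and $t^{-1}f(D)$. We find such a lattice by saturation, in the way that G\'erard and Levelt \cite{GL} test for regular singularities. The saturation has bounded poles because $D$ becomes triangular mod $p$. For connections with nilpotent $p$-curvature, this triangular form goes back to \cite[Section 5]{Ka}. Applying these two ideas to $f(D)$ is, as far as we know, new.

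\textbf{Quantum Steenrod operations}. These operations, due to Fukaya \cite{Fuk}, Wilkins \cite{Wil} and Seidel--Wilkins \cite{SW}, give an action of mod $p$ quantum cohomology by endomorphisms of the quantum connection. Lee \cite{Lee} discovered their relation to the $p$-curvature, which here is just $D^p$. The version of that relation which we need is due to Seidel \cite[Proposition 3.3]{Ch}, and we include its proof.

The argument runs as follows.
\begin{enumerate}[label=\arabic*)]
\item Modulo $p$, the operator $D^p$ is the quantum Steenrod operation of $-c_1$ up to a commuting nilpotent error (Proposition \ref{Seidel}). Hence $f(D)$ is nilpotent modulo almost all primes (Proposition \ref{CH}).
\item This nilpotence gives a lattice on which the leading term of $D$ is diagonalizable (Lemma \ref{lattice}).
\item The generalized eigenspaces of $D$ on that lattice give \eqref{eq:type}, and the lowest order term of $f(D)^m$ shows that the exponents are rational (Proposition \ref{criterion}).
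\end{enumerate}

\section{Formal connections with a double pole}
This section is purely algebraic, and its goal is Proposition \ref{criterion}. Let
\[
D=t^2\partial_t+A(t),\qquad A\in\mathbf{M}_r(\Q[t]),
\]
and let $f\in\Z[x]$ be monic with simple roots. \emph{The standing assumption in this section is that}
\begin{equation}\label{eq:nil}
\text{for almost all primes $p$, the differential operator $f(D)$ is nilpotent on $\F_p[t]^r$.}
\end{equation}
Write $\kk=\overline{\F}_p$. On $\kk((t))^r$ the operator $D$ is linear over $\kk((t^p))$, and $\F_p[t]^r$ spans $\kk((t))^r$ over that field. So the nilpotence in \eqref{eq:nil} can equally be tested on $\kk((t))^r$. In particular, \eqref{eq:nil} is unaffected by a change of basis in $GL_r(\Q[t^{\pm1}])$.

\begin{lemma}\label{lattice}
After a change of basis in $GL_r(\Q[t^{\pm1}])$, the matrix $A$ is still polynomial and $f(A(0))=0$.
\end{lemma}

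\begin{proof}
First work modulo a prime $p$ as in \eqref{eq:nil}, with $L=\kk[[t]]^r$. Since $f(D)$ is nilpotent, one of its linear factors $D-\lambda_1$ kills a nonzero vector of $L$. Write that vector as $t^ae_1$ with $e_1\in L\setminus tL$. Then $De_1=(\lambda_1-at)e_1$, so $\kk[[t]]e_1$ is a $D$-stable direct summand of $L$. Repeating the argument on the quotient, we get a basis $e_1,\dots,e_r$ of $L$ and roots $\lambda_i\in\kk$ of $f$ such that
\[
De_i\in(\lambda_i+\kk t)\,e_i+\sum_{j<i}\kk[[t]]\,e_j .
\]
Let $L'$ be the $\kk[[t]]$-span of the vectors $e_i'=t^{i-r}e_i$. Then $De_i'\equiv\lambda_ie_i'$ modulo $tL'$. So $D$ preserves $L'$ and acts on $L'/tL'$ as $\mathrm{diag}(\lambda_1,\dots,\lambda_r)$, whence $f(D)L'\subset tL'$. We have shown that
\begin{equation}\label{eq:bound}
L\subset L'\subset t^{1-r}L,\qquad\text{and $L'$ is stable under $t$, $D$ and $t^{-1}f(D)$.}
\end{equation}

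Now return to characteristic $0$. Apply all words in the three operators $t$, $D$, $t^{-1}f(D)$ to the standard basis vectors, and let $M\subset\Q[t^{\pm1}]^r$ be the $\Q$-span of the results. By \eqref{eq:bound}, each resulting vector has a pole of order at most $r-1$ modulo almost all primes. A rational number that vanishes modulo almost all primes is zero, so
\[
\Q[t]^r\subset M\subset t^{1-r}\Q[t]^r .
\]
Thus $M$ is a free $\Q[t]$-module of rank $r$, and a basis of $M$ gives an element of $GL_r(\Q[t^{\pm1}])$. In that basis $A$ is polynomial because $DM\subset M$. Moreover $D$ acts on $M/tM$ as $A(0)$, so $f(D)M\subset tM$ gives $f(A(0))=0$.
\end{proof}

As in \cite[Section 13]{Ka}, the rationality of the exponents will come from the following classical fact. It is a case of Chebotarev's theorem, since its hypothesis makes almost all primes split completely in $\Q(\alpha)$.

\begin{thm}[Kronecker \cite{Kr}]\label{Kr}
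Let $\alpha$ be an element of a number field $K$. If $\alpha$ is congruent to a rational integer modulo almost every prime of $K$, then $\alpha\in\Q$.
\end{thm}

\begin{prop}\label{criterion}
The connection $t^{-2}D$ on $\CC((t))^r$ is isomorphic to $\bigoplus_{f(\lambda)=0}\mathcal{E}^{\lambda}\otimes\nabla^{\lambda}$, where each $\nabla^{\lambda}$ has at most a simple pole, with a residue whose eigenvalues are rational.
\end{prop}

\begin{proof}
By Lemma \ref{lattice} we may assume $f(A(0))=0$, so that $A(0)$ is diagonalizable. Let $V=\overline{\Q}[[t]]^r$. The operator $D$ acts on each $t^iV/t^{i+1}V$ as $A(0)$, and therefore
\begin{equation}\label{eq:raise}
f(D)(t^iV)\subset t^{i+1}V.
\end{equation}

\emph{The decomposition.} Split each finite-dimensional space $V/t^iV$ into generalized eigenspaces of $D$. By \eqref{eq:raise} the eigenvalues are roots of $f$. In the limit over $i$ we obtain
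\[
V=\bigoplus_{f(\lambda)=0}V_\lambda,\qquad V_\lambda=\{v\in V:\ (D-\lambda)^mv\to0\ \text{$t$-adically as }m\to\infty\}.
\]
For $a\in\overline{\Q}[[t]]$ the series $(t^2\partial_t)^ia$ is divisible by $t^i$, and
\begin{equation}\label{eq:leibniz}
(D-\lambda)^m(av)=\sum_{i=0}^m\binom mi\big((t^2\partial_t)^ia\big)\,(D-\lambda)^{m-i}v .
\end{equation}
So each $V_\lambda$ is a $\overline{\Q}[[t]]$-submodule of $V$, and hence free. On $V_\lambda/tV_\lambda$ the operator $D-\lambda$ is both nilpotent and diagonalizable, so it is zero. In a basis of $V_\lambda$ we therefore have $D=t^2\partial_t+\lambda+tR_\lambda(t)$ for a matrix $R_\lambda$ of power series. This is the required decomposition, with $\nabla^\lambda=\partial_t+R_\lambda(t)/t$.

\emph{The residues.} Let $\alpha$ be an eigenvalue of $R_\lambda(0)$, and let $v\in V_\lambda$ lift an eigenvector in $V_\lambda/tV_\lambda$. Then $(D-\lambda)(t^iv)\equiv(\alpha+i)t^{i+1}v$ modulo $t^{i+2}V_\lambda$. Since $D-\lambda$ raises the $t$-adic order on $V_\lambda$, the Taylor expansion of $f$ at $\lambda$ gives
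\[
f(D)(t^iv)\equiv f'(\lambda)(\alpha+i)\,t^{i+1}v\pmod{t^{i+2}V}.
\]
By \eqref{eq:raise}, this remains true when $v$ is replaced by its constant term $v_0\in\overline{\Q}^{\,r}\setminus\{0\}$. Iterating, we find that for all $m\geq1$,
\begin{equation}\label{eq:poch}
f(D)^mv_0\equiv f'(\lambda)^m\,\alpha(\alpha+1)\cdots(\alpha+m-1)\,t^mv_0\pmod{t^{m+1}V}.
\end{equation}
Let $K$ be a number field containing $\lambda$, $\alpha$ and the entries of $v_0$. At almost every prime $\mathfrak p$ of $K$, these numbers are integral, $f'(\lambda)$ and $v_0$ have nonzero reductions, and $f(D)$ is nilpotent modulo $\mathfrak p$. For such a $\mathfrak p$, take $m$ large in \eqref{eq:poch}. Then some factor $\alpha+i$ vanishes modulo $\mathfrak p$. Theorem \ref{Kr} now gives $\alpha\in\Q$.
\end{proof}

\section{Quantum Steenrod operations}
In this section we state what we need from \cite{SW} and relate it to the operator $D$ of \eqref{eq:D}. Fix an odd prime $p$, put $H=H^*(X;\F_p)$, and give the variables $q$ and $t$ degree $2$.

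\textbf{Quantum cohomology}. Weighting spheres in a class $\beta$ by $q^{c_1(\beta)}$ defines the graded product $\star_q$ on $H[q]$. It specializes to $\star$ at $q=1$ and, by monotonicity, to the cup product at $q=0$. We write $c$ for the operator $c_1\cup$.

\textbf{The operations}. We take the operations of \cite{SW} with the same weights, and set the odd equivariant parameter $\theta$ to zero. For degree reasons they are polynomial in $q$ and $t$.

\begin{thm}[Seidel--Wilkins]\label{SW}
There is a unital ring homomorphism
\[
(H^{\mathrm{even}}[q],\star_q)\longrightarrow\mathrm{End}_{\F_p[q,t]}(H[q,t]),\qquad b\longmapsto Q\Sigma_b,
\]
which multiplies degrees by $p$ and sends $q$ to $q^p$, such that
\begin{enumerate}[label=\arabic*)]
\item $Q\Sigma_{c_1}$ commutes with $tq\partial_q+c_1\star_q$;
\item $Q\Sigma_{c_1}|_{t=0}=(c_1\star_q)^p$;
\item $Q\Sigma_{c_1}|_{q=0}=c^p-t^{p-1}c$.
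\end{enumerate}
\end{thm}

Multiplicativity is \cite[Proposition 4.8]{SW}, additivity comes from \cite[Lemma 2.5]{SW}, and 1) is \cite[Theorem 1.4]{SW}. The other properties are in \cite[Section 1c]{SW}; the right side of 3) is the cup product with the classical Steenrod power of $c_1$. The full list also appears in \cite[Section 2a]{PS3}.

Setting $q=1$ gives a ring homomorphism $(H^{\mathrm{even}},\star)\to\mathrm{End}_{\F_p[t]}(H[t])$. Let $Q$ be the image of $-c_1$. The next statement and the idea of its proof are Seidel's \cite[Proposition 3.3]{Ch}. We run the argument in the single variable $t$, which saves comparing two $p$-curvatures.

\begin{prop}[Seidel]\label{Seidel}
On $H[t]$, the operator $Q$ commutes with $D$, and $D^p-Q$ is nilpotent.
\end{prop}

\begin{proof}
Write $D=tg-c_1\star$, where $g=t\partial_t+\mu$ multiplies elements of $H[t]$ of degree $d$ by $\frac{d-n}2$. For an even $\F_p[t]$-linear endomorphism $S$, let $S_j$ be its homogeneous part of degree $2j$. Then
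\begin{equation}\label{eq:comm}
[D,S]=\sum_j jt\,S_j-[c_1\star,S].
\end{equation}
Since $-Q\Sigma_{c_1}=\sum_{j\leq p}q^{p-j}Q_j$, property 1) at $q=1$ reads $\sum_j(p-j)t\,Q_j+[c_1\star,Q]=0$. In characteristic $p$ this says $[D,Q]=0$.

The operator $D^p$ is $\F_p[t]$-linear, by the Leibniz rule \eqref{eq:leibniz} and the identity $(t^2\partial_t)^pt=p!\,t^{p+1}=0$. So $T=D^p-Q$ is $\F_p[t]$-linear and commutes with $D$. It is divisible by $t$, by property 2).

We claim that $T_j=0$ for $j\geq p$. The top degree part of $D$ is $tg-c=th$, where $h=g-c/t$ acts on $H[t^{\pm1}]$. We have $ht=t(h+1)$ and $g^p=g$, and $g$ commutes with $c/t$. So $D^p$ has no part of degree above $2p$, and its part of degree $2p$ is
\[
(th)^p=t^p\,h(h+1)\cdots(h+p-1)=t^p(h^p-h)=-c^p+t^{p-1}c .
\]
By property 3) this equals $Q_p$, which proves the claim.

Suppose $T\neq0$, and let $j<p$ be the largest index with $T_j\neq0$. By \eqref{eq:comm}, the part of degree $2j+2$ in $[D,T]=0$ is the equation $jt\,T_j=[c,T_j]$. Since $[c,-]$ is nilpotent, $j$ is divisible by $p$, and so $j\leq0$. Thus $T$ does not increase the total degree. Being divisible by $t$, it maps $H^d[t]$ into $H^{\leq d-2}[t]$ for every $d$. Hence it is nilpotent.
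\end{proof}

\section{Proof of Theorem \ref{main}}
Let $D$ and $f$ be as in the introduction. By monotonicity the quantum product is defined over $\Z$, so $c_1\star$ acts on $H_\Z=H^*(X;\Z)/\mathrm{torsion}$. In a basis of $H_\Z$, the operator $D$ has the form considered in Section 2. The polynomial $f$ lies in $\Z[x]$, being the product of the distinct irreducible factors of the characteristic polynomial of $-c_1\star$. It remains to check \eqref{eq:nil}.

\begin{prop}\label{CH}
Let $p$ be an odd prime such that $H^*(X;\Z)$ has no $p$-torsion. Then $f(D)$ is nilpotent on $(H_\Z\otimes\F_p)[t]$.
\end{prop}

\begin{proof}
For such $p$ we have $H_\Z\otimes\F_p=H^*(X;\F_p)=H$. By the Cayley--Hamilton theorem, $f(-c_1)$ is a nilpotent element of the ring $(H^{\mathrm{even}},\star)$. Its image $f(Q)$ is therefore nilpotent. By Proposition \ref{Seidel}, $D^p=Q+T$, where $T$ is nilpotent and commutes with $Q$. Since $f(x)^p=f(x^p)$ in $\F_p[x]$,
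\[
f(D)^p=f(Q+T)=f(Q)+T\cdot(\text{a polynomial in $Q$ and $T$}).
\]
The right side is a sum of two commuting nilpotent operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{CH} covers almost all primes, so Proposition \ref{criterion} applies to $\nabla^{QH}=t^{-2}D$ and gives the decomposition \eqref{eq:type}. Each $\nabla^\lambda$ has at most a simple pole, and so is regular singular. The eigenvalues of its monodromy are the numbers $e^{-2\pi i\alpha}$, where $\alpha$ runs over the eigenvalues of its residue. These are roots of unity because each $\alpha$ is rational.
\end{proof}

\end{document}
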